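\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{thm}

\def\pd{\operatorname{pd}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Tor{\operatorname{Tor}}
\def\depth{\operatorname{depth}}
\def\grade{\operatorname{grade}}
\def\height{\operatorname{ht}}
\def\tr{\operatorname{tr}}
\def\AR{\operatorname{AR}}
\def\ol{\overline}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkd}{\mathfrak{d}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}

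\title[The Auslander-Reiten conjecture and normal fibers]{The Auslander-Reiten conjecture along homomorphisms with normal fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Auslander-Reiten conjecture is known for normal rings. We prove a relative form of this theorem. Let $S\to R$ be a flat local homomorphism essentially of finite type with geometrically normal and geometrically integral closed fiber, where $S$ is Henselian. Then the conjecture holds for $R$ if and only if it holds for $S$. We also show that an arbitrary Noetherian ring satisfies the conjecture if and only if its determinantal rings do, for minors of any size. In the second half, we prove the equivalence of the conjecture for an excellent Henselian local ring $S$ and for $S/I$, whenever $I$ is in the linkage class of a determinantal or Pfaffian ideal of generic grade. This covers all powers of ideals generated by regular sequences and all licci ideals. None of these results needs a Gorenstein or Cohen-Macaulay assumption.
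\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Auslander and Reiten asked whether projective modules over an Artin algebra are characterized by the vanishing of certain Ext modules. Counterexamples over noncommutative algebras have recently been announced (\cite{OAI}). This paper concerns the version for a commutative Noetherian ring $R$, which reads as follows.

\begin{conj}(\cite{ADS, AR})\label{conj}
A finitely generated $R$-module $M$ with $\Ext_R^i(M, M\oplus R)=0$ for every $i>0$ is projective.
\end{conj}

The conjecture is true for complete intersections (\cite{ADS}) and for local rings whose maximal ideal has cube zero (\cite{HSV}). Huneke and Leuschke \cite{HL} discovered that it can be decided in codimension one. Their theorem was improved by Araya \cite{Ara}, by Kimura, Otake, and Takahashi \cite{KOT}, and finally by Kimura \cite{Kim}, who proved the conjecture for all normal rings. Very recently, Lyle \cite{Ly} settled it for graded modules over reduced positively graded Gorenstein algebras.

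Another line of research asks which constructions preserve the conjecture. It descends from $R$ to $S$ along a local homomorphism $S\to R$ of finite flat dimension (\cite{DKS}), so the difficulty lies in the ascent. If $S$ is complete, the conjecture ascends to $S/Q$ for an ideal $Q$ generated by a regular sequence $x_1, \dots, x_n$ (\cite{ADS, CT}). Kumashiro \cite{Ku} proved the ascent to $S/Q^\ell$ when, in addition, $S$ is Gorenstein and $\ell\le n$. From this he derived the conjecture for the ring defined by the maximal minors of a generic $s\times t$ matrix over a locally complete intersection, provided $2s\le t+1$. The two numerical restrictions come from an estimate of the lengths of Ext modules.

The aim of this paper is to join these two lines. We show that the ascent has a geometric reason, namely the normality of a fiber, and that it requires no assumption on the singularities of the base ring.

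\begin{thm}{\rm (Theorem \ref{main})}\label{i1}
Let $(S, \fkn, k)\to R$ be a flat local homomorphism essentially of finite type, where $S$ is Henselian. Suppose that $R/\fkn R$ is geometrically normal over $k$ and that $k$ is algebraically closed in the field of fractions of $R/\fkn R$. Then the Auslander-Reiten conjecture holds for $R$ if and only if it holds for $S$.
\end{thm}

When $S$ is a field, this is a case of Kimura's theorem. In general $R$ need not be reduced or Gorenstein at any prime ideal, and the work is to control a module in codimension at most one, where freeness is automatic over a normal ring. We prove that the non-free locus of a module as in Conjecture \ref{conj} is a union of fibers, and that at the generic point of the closed fiber a finite direct sum of copies of the module is extended from $S$. For determinantal rings the Henselian assumption is unnecessary, and we get the following.

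\begin{thm}{\rm (Corollary \ref{det})}\label{i2}
Let $A$ be a Noetherian ring, $\mathbf{X}$ an $m\times n$ matrix of variables, and $1\le t\le \min\{m,n\}$. Then the Auslander-Reiten conjecture holds for $A[\mathbf{X}]/\mathbb{I}_t(\mathbf{X})$ if and only if it holds for $A$.
\end{thm}

In the second half of the paper, we turn to residue rings $S/I$. These are not flat over $S$, but many of them can be deformed to flat $S$-algebras with normal fibers, and this property is preserved by linkage. This leads to the next result.

\begin{thm}{\rm (Theorem \ref{final} and Corollary \ref{powers})}\label{i3}
Let $S$ be an excellent Henselian local ring, for instance a complete local ring. Let $I$ be an ideal in the linkage class of one of the following proper ideals.
\begin{enumerate}[{\rm (1)}]
\item An ideal of minors of a matrix, of minors of a symmetric matrix, or of Pfaffians of an alternating matrix, whose grade is the generic one.
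\item Any power $Q^\ell$ of an ideal $Q$ generated by a regular sequence.
\item A perfect ideal of grade two, or a Gorenstein ideal of grade three.
\end{enumerate}
Then the Auslander-Reiten conjecture holds for $S/I$ if and only if it holds for $S$.
\end{thm}

Theorems \ref{i2} and \ref{i3} contain the two results of \cite{Ku} quoted above, without the numerical restrictions and without the Gorenstein and complete intersection assumptions. We also find that the conjecture holds throughout the linkage class of a normal Cohen-Macaulay ring (Corollary \ref{regular}). We do not decide Conjecture \ref{conj} itself, even for Gorenstein rings. What our results show is that none of the above constructions can create a counterexample.

We use the following notation. All rings are commutative and Noetherian. We denote by $\AR(R)$ the class of finitely generated $R$-modules $M$ with $\Ext_R^{i}(M, M\oplus R)=0$ for all $i>0$. The symbol $\Omega^jM$ stands for a $j$-th syzygy of $M$, and $\mathbb{I}_t(-)$ for the ideal of $t\times t$ minors. An ideal $I$ of $S$ is \emph{perfect} if $\pd_SS/I=\grade I$. An algebra $\Phi$ over a field $k$ is \emph{geometrically normal} if $\Phi\otimes_kk'$ is normal for each finite extension $k'/k$.

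\section{Flat algebras with normal fibers and determinantal rings}\label{section2}

In this section we prove Theorems \ref{i1} and \ref{i2}. We begin by collecting some standard facts; compare \cite{CT} and \cite[Section 2]{Ku}.

\begin{lem}\label{basic}
Let $M$ and $N$ be finitely generated modules over a ring $R$.
\begin{enumerate}[{\rm (1)}]
\item If $M\in\AR(R)$, then $\Omega^jM\in \AR(R)$ for all $j$. If moreover $\pd_RM<\infty$, then $M$ is projective.
\item Let $R\to R'$ be flat. If $M\in \AR(R)$, then $M\otimes_RR'\in \AR(R')$. If $R'$ is faithfully flat, then the converse holds, and the conjecture for $R'$ implies that for $R$.
\item Let $R$ be local and let $\mathbf{x}=x_1,\dots,x_e$ in the maximal ideal be regular on $N$. If $\Ext^i_R(M,N/\mathbf{x}N)=0$, then $\Ext^i_R(M,N/(x_1,\dots,x_j)N)=0$ for $0\le j\le e$.
\item Let $R$ be local and let $\mathbf{x}$ be a regular sequence on $R$ and on $M$. Then $M\in \AR(R)$ if and only if $M/\mathbf{x}M\in \AR(R/\mathbf{x}R)$.
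\item Let $R$ be local and let $\mathbf{x}$ be a regular sequence on $R$. The conjecture for $R/\mathbf{x}R$ implies that for $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): We have $\Ext^i_R(\Omega M,\Omega M)\cong\Ext^{i+1}_R(M,\Omega M)\cong \Ext^i_R(M,M)$ for $i>0$. If $0<p=\pd_RM<\infty$, then $\Ext^p_R(M,R)\ne0$.

(2): Ext commutes with flat base change.

(3): If $x$ is regular on $N$ and $\Ext_R^i(M,N/xN)=0$, then $x$ acts surjectively on $\Ext_R^i(M,N)$. Apply Nakayama's lemma and descending induction on $j$.

(4): Set $N=M\oplus R$. Then $\Ext^i_{R/\mathbf{x}R}(M/\mathbf{x}M,N/\mathbf{x}N)\cong\Ext^i_R(M,N/\mathbf{x}N)$. One implication follows from the long exact sequences, and the other from (3).

(5): If $\mathbf{x}$ has length $e$, then it is regular on $\Omega^eM$. Apply (1) and (4).
\end{proof}

The next proposition is the local statement behind the theorem on normal rings, and is essentially due to Kimura \cite{Kim}. As we need it for rings that do not satisfy Serre's condition $(S_2)$, we include a short proof by traces.

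\begin{prop}\label{depth}
Let $M\in \AR(R)$. If $M_\fkp$ is free for all prime ideals $\fkp$ with $\depth R_\fkp\le1$, then $M$ is projective.
\end{prop}

\begin{proof}
Assume the contrary, and localize at a minimal prime of the non-free locus of $M$. Then $(R,\fkm,k)$ is local of depth $t\ge2$, and $M$ is non-free and locally free on the punctured spectrum. By Lemma \ref{basic}(1), the minimal free resolution $F$ of $M$ is infinite. Fix $n>\dim R$, and set $P=F_{\le n}$, $L=\Omega^nM$, and $N=\Omega^{n+1}M$. In the derived category of $R$ there is a triangle
\begin{equation}\label{tri}
N[n]\to P\to M\to N[n+1].
\end{equation}
Let $\pi:P\to F_n[n]\to L[n]$ be the natural map. It vanishes on $N[n]$, so it factors through $P\to M$.

Write $\Gamma=\mathrm{R}\Gamma_\fkm$. The lowest cohomology of $\Gamma R$ is $H^t_\fkm(R)$. Hence a nonzero element $z$ in the socle of $H^t_\fkm(R)$ gives a morphism $\iota:k\to \Gamma R[t]$ with $H^0(\iota)(1)=z$. The complex $P\otimes_Rk$ has zero differential. Composing $L\to L/\fkm L=F_n/\fkm F_n$ with an idempotent of rank one on $F_n/\fkm F_n$, we get a chain map $\varepsilon:L[n]\to P\otimes_Rk$. Set
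\[
u=(1\otimes\iota)\circ\varepsilon:L[n]\to P\otimes_R\Gamma R[t]=\Gamma P[t].
\]
Since $P$ is a bounded complex of finitely generated free modules, the alternating trace $\Hom_R(P,P)\to R$ induces a map
\[
\tr:\Hom(P,P\otimes_RY)=H^0(\Hom_R(P,P)\otimes_RY)\to H^0(Y)
\]
which is natural in the object $Y$ of the derived category. We have $\tr(\varepsilon\pi)=(-1)^n$ in $k$. Therefore $\tr(u\pi)=(-1)^nz$, and $u\pi\ne0$.

On the other hand, $\Gamma M[t]$ has cohomology only in degrees $\ge-t>-n$, so every morphism $L[n]\to\Gamma M[t]$ is zero. By \eqref{tri}, the morphism $u$ factors through $\Gamma N[n+t]$. Thus $u\pi$ factors through an element of
\[
\Hom(M,\Gamma N[n+t])\cong H^{n+t}(\Gamma\RHom_R(M,N)).
\]
This module is filtered by subquotients of the modules $H^p_\fkm(\Ext^q_R(M,N))$ with $p+q=n+t$. The one with $q=0$ vanishes because $n+t>\dim R$. Those with $p,q>0$ vanish because $\Ext_R^q(M,N)$ has finite length. Finally, as $\Ext_R^{i}(M,R)=0$ for $i>0$ and $t\ge 2$, we have
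\[
\Ext^{n+t}_R(M,\Omega^{n+1}M)\cong\Ext_R^{t-1}(M,M)=0.
\]
Hence $u\pi=0$, which is a contradiction.
\end{proof}

The following lemma says that a module without first self-extensions is constant along a smooth morphism. The underlying idea, that such a module has no nontrivial deformations, is classical; see \cite{ADS, Ga}.

\begin{lem}\label{diag}
Let $U$ be the localization of a smooth $S$-algebra at a prime ideal, and let $M$ be a finitely generated $U$-module with $\Ext^1_U(M,M)=0$. Let $\fkd$ be the inverse image of the maximal ideal under the multiplication $\mu:U\otimes_SU\to U$. Then $(M\otimes_SU)_\fkd\cong(U\otimes_SM)_\fkd$ as $(U\otimes_SU)_\fkd$-modules.
\end{lem}

\begin{proof}
Set $C=(U\otimes_SU)_\fkd$, and let $M_1$ and $M_2$ be the two modules in question. By smoothness, the kernel of $C\to U$ is generated by a regular sequence $\mathbf{y}=y_1,\dots,y_e$. Each $M_i$ is the base change of $M$ along a flat map $U\to C$ which is a section of $\mu$. Hence $M_i\otimes_C^{\mathrm{L}}U\cong M$. This means that $\mathbf{y}$ is regular on $M_i$ and $M_i/\mathbf{y}M_i\cong M$. It follows that
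\[
\Ext_C^1(M_1,M_2/\mathbf{y}M_2)\cong\Ext^1_U(M,M)=0.
\]
By Lemma \ref{basic}(3), $\Ext^1_C(M_1,M_2/(y_1,\dots,y_j)M_2)=0$ for all $j$. So the surjection $M_1\to M\cong M_2/\mathbf{y}M_2$ lifts, one step at a time, to a map $M_1\to M_2$, which is surjective by Nakayama's lemma. By symmetry there is a surjection $M_2\to M_1$. A surjective endomorphism of a finitely generated module is bijective, whence $M_1\cong M_2$.
\end{proof}

We can now show that freeness is decided at the generic point of the fiber. Note that nothing is assumed on the local ring $S$.

\begin{thm}\label{fibers}
Let $(S,\fkn,k)\to R$ be a flat local homomorphism essentially of finite type such that $\Phi=R/\fkn R$ is geometrically normal over $k$. Let $M\in\AR(R)$. If $M$ is free at the prime ideal $\fkn R$, then $M$ is free.
\end{thm}

\begin{proof}
Let $\fkp\supseteq \fkn R$ be a prime ideal with $\dim\Phi_\fkp\le1$. We first show that $M_\fkp$ is free. Since $\Phi_\fkp$ is geometrically regular and $R$ is flat, $U=R_\fkp$ is a localization of a smooth $S$-algebra. Set $C=U\otimes_SU$, and let $\fkd$ be as in Lemma \ref{diag}. The ring $C/(\fkp U\otimes1)C=\kappa(\fkp)\otimes_k\Phi_\fkp$ is flat over the domain $\Phi_\fkp$, so its minimal primes contract to zero in $\Phi_\fkp$. Hence there is a prime ideal $\fkq\subseteq\fkd$ of $C$ which contracts to $\fkp U$ in the first factor and to $\fkn U$ in the second. The module $(U\otimes_SM_\fkp)_\fkq$ is a base change of $M_{\fkn R}$, so it is free. By Lemma \ref{diag}, $(M_\fkp\otimes_SU)_\fkq$ is free as well. The latter is the base change of $M_\fkp$ along a flat local homomorphism $U\to C_\fkq$. Thus $M_\fkp$ is free.

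Suppose that $M$ is not free, and let $\fkb$ be an ideal defining its non-free locus. We have just shown that $\height\fkb\Phi\ge2$. As $\Phi$ is normal, $\fkb$ contains a $\Phi$-regular sequence of length two. By flatness this sequence is $R$-regular (\cite[Corollary to Theorem 22.5]{Mat}). Therefore $M$ is free at all prime ideals $\fkp$ with $\depth R_\fkp\le1$, which contradicts Proposition \ref{depth}.
\end{proof}

It remains to understand the generic point. Its residue field is transcendental over $k$, and the next proposition removes this field extension.

\begin{prop}\label{descent}
Let $(S,\fkn,k)$ be a local ring and $B$ a smooth $S$-algebra such that $\ol{B}=B/\fkn B$ is geometrically integral over $k$. Suppose that $S$ is Henselian or that $B$ is a polynomial ring over $S$. Set $U=B_{\fkn B}$, and let $M$ be a finitely generated $U$-module with $\Ext_U^1(M,M)=0$. Then
\[
M^{\oplus r}\cong U\otimes_SN
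\]
for some integer $r>0$ and some finitely generated $S$-module $N$.
\end{prop}

\begin{proof}
Let $K$ be the field of fractions of $\ol{B}$. Choose a finitely generated $B$-module $L$ with $L_{\fkn B}=M$. The ring $(U\otimes_SU)_\fkd$ of Lemma \ref{diag} is a localization of $U\otimes_SB$. Hence there is $c\in U\otimes_SB$ such that $\mu(c)$ is a unit of $U$ and
\begin{equation}\label{spread}
(M\otimes_SB)_c\cong(U\otimes_SL)_c.
\end{equation}
The image $\ol{c}$ of $c$ in $K\otimes_k\ol{B}$ is nonzero. Write $\ol{c}=\sum_i\lambda_i\otimes c_i$, where the $\lambda_i\in K$ are linearly independent over $k$ and $c_1\neq0$. In a smooth $k$-scheme, the closed points with separable residue field are dense. So there are a finite separable extension $k_1/k$ and a $k$-algebra map $\ol{b}:\ol{B}\to k_1$ with $\ol{b}(c_1)\ne0$.

Write $k_1=k[y]/(\ol{f})$ with $f\in S[y]$ monic, and set $S_1=S[y]/(f)$. This is a local ring with residue field $k_1$, and it is $S$-free of rank $r=[k_1:k]$. The map $\ol{b}$ lifts to an $S$-algebra map $b:B\to S_1$. This is clear if $B$ is a polynomial ring. In the other case $S_1$ is Henselian, and the lift exists by smoothness (\cite[18.5.17]{EGA}).

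The ring $U\otimes_SS_1$ is finite over $U$, and its reduction $K\otimes_kk_1$ modulo $\fkn$ is a field, because $\ol{B}$ is geometrically integral. Hence $U\otimes_SS_1$ is local. The residue class of $(1\otimes b)(c)$ is $\sum_i\lambda_i\otimes\ol{b}(c_i)\ne0$, so $(1\otimes b)(c)$ is a unit. Base change of \eqref{spread} along $1\otimes b$ now gives
\[
M\otimes_SS_1\cong U\otimes_S(L\otimes_BS_1).
\]
As a $U$-module, the left side is $M^{\oplus r}$. Take $N=L\otimes_BS_1$.
\end{proof}

\begin{thm}\label{main}
Let $(S,\fkn,k)\to R$ be a flat local homomorphism essentially of finite type such that $R/\fkn R$ is geometrically normal over $k$. Suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $S$ is Henselian, and $k$ is algebraically closed in the field of fractions $K$ of $R/\fkn R$.
\item $R_{\fkn R}\cong S[Y]_{\fkn S[Y]}$ as $S$-algebras for a finite set $Y$ of variables.
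\end{enumerate}
Then the Auslander-Reiten conjecture holds for $R$ if and only if it holds for $S$.
\end{thm}

\begin{proof}
The ``only if'' part is Lemma \ref{basic}(2). Assume the conjecture for $S$, and let $M\in\AR(R)$. Set $U=R_{\fkn R}$. In case (a), the extension $K/k$ is separable and $k$ is algebraically closed in $K$. Since $U$ is flat over $S$, we can write $U=B_{\fkn B}$ for a smooth $S$-algebra $B$ with geometrically integral closed fiber. Thus Proposition \ref{descent} applies in both cases, and $M_{\fkn R}^{\oplus r}\cong U\otimes_SN$ for some $r>0$ and $N$. The left side belongs to $\AR(U)$, so $N\in\AR(S)$ by Lemma \ref{basic}(2). Hence $N$ is free, and so is $M_{\fkn R}$. By Theorem \ref{fibers}, $M$ is free.
\end{proof}

The condition on $K$ in (a) is automatic if $R$ has residue field $k$. Indeed, the elements of $K$ algebraic over $k$ lie in the normal domain $R/\fkn R$, and they form a field which embeds in the residue field.

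For rings that are not local, we have the following variant. Its proof does not assume the conjecture for the localizations of $A$.

\begin{thm}\label{global}
Let $B$ be a flat $A$-algebra of finite type whose fibers are geometrically normal domains. Suppose that there is an $A$-algebra map $\sigma:B\to A$ such that $B$ is smooth over $A$ at all primes containing $\ker\sigma$. Then the Auslander-Reiten conjecture holds for $B$ if and only if it holds for $A$.
\end{thm}

\begin{proof}
Since $B$ is faithfully flat, only the ``if'' part needs a proof. The ideal $\ker\sigma$ is locally generated by regular sequences, so $A$ has a finite resolution $G$ by finitely generated projective $B$-modules. Let $M\in\AR(B)$. By Lemma \ref{basic}(1), we may replace $M$ by a high syzygy and assume that $\Tor_i^B(M,A)=0$ for $i>0$. Set $N=M\otimes_BA$. Then $(M\oplus B)\otimes_BG$ is a finite resolution of $N\oplus A$ by direct summands of finite direct sums of copies of $M\oplus B$. Hence
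\[
\Ext_A^i(N,N\oplus A)\cong\Ext_B^i(M,N\oplus A)=0\quad\text{for all }i>0,
\]
and $N$ is projective.

Let $\fkp$ be a prime ideal of $A$ and set $P=\sigma^{-1}(\fkp)$. We have $\Tor_1^B(M,\kappa(P))\cong\Tor_1^A(N,\kappa(\fkp))=0$, so $M_P$ is free. Therefore $M$ is free at the generic point of the fiber over $\fkp$. By Theorem \ref{fibers}, it is free at every point of this fiber. As $\fkp$ is arbitrary, $M$ is projective.
\end{proof}

\begin{cor}\label{det}
Let $A$ be a ring, $\mathbf{X}$ an $m\times n$ matrix of variables, and $1\le t\le\min\{m,n\}$. Set $B=A[\mathbf{X}]/\mathbb{I}_t(\mathbf{X})$. Then we have the following.
\begin{enumerate}[{\rm (1)}]
\item The Auslander-Reiten conjecture holds for $B$ if and only if it holds for $A$.
\item For each prime ideal $P$ of $B$, it holds for $B_P$ if and only if it holds for $A_{P\cap A}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $t\ge2$. The algebra $B$ is $A$-free, and determinantal rings over fields are normal domains (\cite[Sections 5 and 6]{BV}). Let $\delta$ be the upper left $(t-1)\times(t-1)$ minor. Then $B_\delta=A[Y]_\delta$, where $Y$ is the set of entries lying in the first $t-1$ rows or in the first $t-1$ columns. For (1), apply Theorem \ref{global} to the map $\sigma$ sending $\mathbf{X}$ to the matrix which has an identity block of size $t-1$ in the upper left corner and zeros elsewhere. For (2), apply Theorem \ref{main}(b).
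\end{proof}

\begin{ex}
Let $H$ be a normal affine semigroup. The fibers of $A\to A[H]$ are geometrically normal domains, and $A[\mathbb{Z}H]$ is a Laurent polynomial ring. Let $\sigma$ send every monomial to $1$. Then the same proof gives both assertions of Corollary \ref{det} for $B=A[H]$. This applies to Veronese subrings and Segre products of polynomial rings over $A$.
\end{ex}

\section{Residue rings by perfect ideals and linkage}\label{section3}

In this section we apply Theorem \ref{main} to residue rings. Throughout, $(S,\fkn,k)$ is a local ring. For a finite set $X$ of variables, we write $S\langle X\rangle=S[X]_{(\fkn,X)}$ and regard $S$ as $S\langle X\rangle/(X)$.

\begin{defn}\label{def}
Let $I$ be a proper ideal of $S$. A \emph{deformation} of $I$ is an ideal $\fka$ of some $T=S\langle X\rangle$ such that $\fka S=I$ and $X$ is a regular sequence on $T/\fka$. We call it \emph{relatively normal} if, in addition, $T/\fka$ is flat over $S$ with geometrically normal closed fiber.
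\end{defn}

\begin{thm}\label{quot}
Suppose that $S$ is excellent and Henselian and that $I$ has a relatively normal deformation. Then the Auslander-Reiten conjecture holds for $S/I$ if and only if it holds for $S$.
\end{thm}

\begin{proof}
With the notation of Definition \ref{def}, set $U=T/\fka$ and $R=S/I=U/XU$. The conjecture for $R$ implies that for $U$, and hence that for $S$, by Lemma \ref{basic}(5) and (2).

Conversely, assume the conjecture for $S$, and let $M\in\AR(R)$. Let $d_1$ and $d_2$ be the first two matrices in a minimal free resolution of $M$, and lift them to matrices $\widetilde{d}_1$ and $\widetilde{d}_2$ over $U$. Consider the finite system of polynomial equations
\begin{equation}\label{system}
\Big(\widetilde{d}_1+\sum_jX_je_{1j}\Big)\Big(\widetilde{d}_2+\sum_jX_je_{2j}\Big)=0
\end{equation}
in the entries of unknown matrices $e_{ij}$.

By \cite[Proposition 1.7]{ADS}, if $x$ is a non-zerodivisor in the maximal ideal of a complete local ring $V$, then every finitely generated $V/xV$-module $N$ with $\Ext^2_{V/xV}(N,N)=0$ is the reduction of a finitely generated $V$-module on which $x$ is regular. Applying this and Lemma \ref{basic}(4) repeatedly, we lift $\widehat{M}$ to a $\widehat{U}$-module on which $X$ is regular. The minimal free resolution of this module reduces modulo $X$ to that of $\widehat{M}$. After a change of bases, it gives a solution of \eqref{system} in $\widehat{U}$.

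The Henselization of $U$ is excellent. By Popescu's approximation theorem \cite{Po}, a finite system of polynomial equations over an excellent Henselian local ring is solvable if it is solvable in the completion. Hence \eqref{system} has a solution in a local, essentially \'etale $U$-algebra $U'$ with residue field $k$. Since $R$ is Henselian, $U'/XU'=R$.

Let $L$ be the cokernel of the first factor in \eqref{system} over $U'$, so that $L/XL\cong M$. Every element of $\ker d_1=\operatorname{im}d_2$ lifts to an element of the kernel of that factor. This gives $\Tor_1^{U'}(L,R)=0$, so $X$ is regular on $L$. By Lemma \ref{basic}(4), $L\in\AR(U')$. Now $S\to U'$ is flat and essentially of finite type, its closed fiber is geometrically normal, and $U'$ has residue field $k$. Theorem \ref{main}(a) shows that $L$ is free. Thus $M$ is free.
\end{proof}

To construct deformations, we use the following form of generic perfection (\cite[(3.5) Theorem]{BV}).

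\medskip
\noindent
(GP) \emph{Let $\fka$ be a perfect ideal of grade $g$ in a ring $V$, and let $F$ be a projective resolution of $V/\fka$ of length $g$. If $V'$ is a $V$-algebra such that $\fka V'$ is a proper ideal of grade at least $g$, then $F\otimes_VV'$ resolves $V'/\fka V'$.}
\medskip

\begin{prop}\label{generic}
Let $\fka_0$ be a perfect ideal of grade $g$ in a polynomial ring $\mathbb{Z}[Y]$ such that $\mathbb{Z}[Y]/\fka_0$ is flat over $\mathbb{Z}$ and $k[Y]/\fka_0k[Y]$ is geometrically normal. Let $\mathbb{Z}[Y]\to S$ be a ring map for which $I=\fka_0S$ is a proper ideal of grade $g$. Then $I$ is perfect and has a relatively normal deformation.
\end{prop}

\begin{proof}
Let $a_j\in S$ be the image of $Y_j$. Map $\mathbb{Z}[Y]$ to $T=S\langle X\rangle$ by $Y_j\mapsto a_j+X_j$, and set $\fka=\fka_0T$. Then $T$ is a localization of $S[Y]$, so $T/\fka$ is flat over $S$ with geometrically normal closed fiber. Let $F$ be a projective resolution of $\mathbb{Z}[Y]/\fka_0$ of length $g$. By flatness over $\mathbb{Z}$, the complex $F\otimes T$ resolves $T/\fka$. By (GP), the complex $F\otimes S$ resolves $S/I$. Hence $I$ is perfect and $\Tor_i^T(T/\fka,S)=0$ for $i>0$, that is, $X$ is regular on $T/\fka$.
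\end{proof}

Next we treat linkage. Proper ideals $I$ and $J$ are \emph{linked} if $J=(\beta):I$ and $I=(\beta):J$ for a regular sequence $\beta$ in $I\cap J$. The \emph{linkage class} of $I$ consists of the ideals reached from $I$ by finitely many links. An ideal is \emph{licci} if it is in the linkage class of an ideal generated by a regular sequence. We first check that the mapping cone construction of Peskine and Szpiro \cite{PS} commutes with base change.

\begin{lem}\label{cone}
Let $V\to V'$ be a local homomorphism and $\fka$ a perfect ideal of $V$ of grade $g$. Let $\alpha=\alpha_1,\dots,\alpha_g\in\fka$ be a regular sequence on both $V$ and $V'$, and suppose that $\fkb=(\alpha):\fka$ is proper. Then $\fkb$ is perfect of grade $g$, $\fkb V'=\alpha V':\fka V'$, and $\Tor_i^V(V/\fkb,V')=0$ for all $i>0$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $V/\fka$, let $K$ be the Koszul complex of $\alpha$, and let $K\to F$ lift $V/(\alpha)\to V/\fka$. The dual map $F^*\to K^*$ is a map of free resolutions lifting the inclusion
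\[
\Ext^g_V(V/\fka,V)\cong\fkb/(\alpha)\subseteq V/(\alpha)\cong\Ext^g_V(V/(\alpha),V).
\]
Its cone $G$ resolves $V/\fkb$. The last map of $G$ splits, so $\fkb$ is perfect of grade $g$. By (GP), $F\otimes_VV'$ resolves $V'/\fka V'$, and $\fka V'$ is perfect of grade $g$. Hence the same argument over $V'$ shows that $G\otimes_VV'$ resolves $V'/(\alpha V':\fka V')$.
\end{proof}

The links with generic coefficients in the next lemma, and their good behavior in low codimension, are due to Huneke and Ulrich \cite{HU}. We give the short argument for the case that we need.

\begin{lem}\label{link}
Let $V$ be a regular local ring and $\fka=(f_1,\dots,f_m)$ a perfect ideal of grade $g>0$. Let $Z=(Z_{ij})$ be a $g\times m$ matrix of variables. In $V[Z]$, set $\alpha_i=\sum_jZ_{ij}f_j$ and $\fkb=(\alpha):\fka V[Z]$. Then $\height(\alpha)=g$. If $V/\fka$ is regular (resp.\ a complete intersection) in codimension one, then so is $V[Z]/\fkb$.
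\end{lem}

\begin{proof}
After inverting some $f_j$, the $\alpha_i$ form part of a system of variables, and $\fkb$ coincides with $(\alpha)$. As $\height \fka=g$, this proves the first assertion. It also shows that $V[Z]/\fkb$ is regular at all primes not containing $\fka$.

By Lemma \ref{cone}, $\fkb$ is unmixed of height $g$. Let $P\supseteq\fka V[Z]+\fkb$ be a prime ideal of height at most $g+1$. Localizing $V$, we may assume that $\fkp=P\cap V$ is its maximal ideal. Since $\height\fkp\le g+1$, the ideal $\fka$ is now generated by $g$ of the $f_j$, which form a regular sequence $x=x_1,\dots,x_g$. After a linear change of the variables $Z$, we have $\alpha=Wx$ for a $g\times g$ matrix $W$ of variables. Then $\fkb_P=(\alpha,\det W)_P$ by \cite[Corollary 2.3.10]{BH}.

In particular, $P$ contains the prime ideal $(\fkp,\det W)$, whose height is $\height\fkp+1\ge g+1$. Hence $P=(\fkp,\det W)$ and $\height \fkp=g$, and $W$ has rank $g-1$ over $\kappa(P)$. By invertible row and column operations over $V[Z]_P$, we transform $W$ into $\operatorname{diag}(1,\dots,1,\det W)$. Therefore
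\[
\fkb_P=(x_1',\dots,x_{g-1}',\det W),\quad\text{where}\quad (x_1',\dots,x_g')=\fka V[Z]_P.
\]
Thus $\fkb_P$ is a complete intersection. If $V/\fka$ is regular, then $\fka=\fkp$, and $x_1',\dots,x_g',\det W$ is a regular system of parameters of $V[Z]_P$. In this case $V[Z]_P/\fkb_P$ is regular.
\end{proof}

\begin{prop}\label{linkdef}
Let $I$ be a perfect ideal of grade $g>0$ with a deformation $\fka\subseteq T=S\langle X\rangle$, and let $J$ be linked to $I$. Then $J$ is perfect and has a deformation $\fkb\subseteq T'$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item If $\fka$ is relatively normal, then so is $\fkb$.
\item If $S$ is regular and $T/\fka$ is a complete intersection in codimension one, then so is $T'/\fkb$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $X$ is regular on $T/\fka$, we have $\pd_TT/\fka=g$ and $\Ext_T^i(T/\fka,S)\cong\Ext^i_S(S/I,S)=0$ for $i<g$. By Lemma \ref{basic}(3), $\Ext_T^i(T/\fka,T)=0$ for $i<g$. So $\fka$ is perfect of grade $g$.

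Write $\fka=(f_1,\dots,f_m)$ and $J=(\beta_1,\dots,\beta_g):I$. The ideal $J$ is perfect by Lemma \ref{cone}. Choose $c_{ij}\in S$ so that $\beta_i$ is the image of $\sum_jc_{ij}f_j$ in $S$. Set
\[
T'=S\langle X,Z\rangle,\qquad\alpha_i=\sum_j(c_{ij}+Z_{ij})f_j,\qquad\fkb=(\alpha):\fka T'.
\]
The sequence $X,Z,\alpha$ is regular on $T'$, and hence so is $\alpha$. The ideal $\fkb$ is proper because $\fkb S\subseteq J$. Lemma \ref{cone}, applied to $T'\to S$, shows that $\fkb$ is a deformation of $J$. Up to the translation $Z_{ij}\mapsto Z_{ij}-c_{ij}$, it is a localization of the generic link of $\fka$. Thus (2) follows from Lemma \ref{link}.

(1): Let a bar denote reduction modulo $\fkn$. Since $T/\fka$ is flat over $S$, we have $\pd_{\ol{T}_P}(\ol{T}/\ol{\fka})_P=\pd_{T_P}(T/\fka)_P=g$ for all primes $P\supseteq\fka+\fkn T$. Hence $\ol{\fka}$ is a perfect ideal of grade $g$ in the regular local ring $\ol{T}$. By Lemma \ref{link}, $\alpha$ is regular on $\ol{T'}$. Apply Lemma \ref{cone} to $T'\to\ol{T'}$. We obtain
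\[
\Tor_1^S(T'/\fkb,k)\cong\Tor_1^{T'}(T'/\fkb,\ol{T'})=0\quad\text{and}\quad\ol{\fkb}=\alpha\ol{T'}:\ol{\fka}\,\ol{T'}.
\]
By the local criterion for flatness, $T'/\fkb$ is flat over $S$. Its closed fiber is Cohen-Macaulay by Lemma \ref{cone} and regular in codimension one by Lemma \ref{link}, so it is normal. The same argument applies after any finite extension of $k$, since colon ideals commute with flat base change.
\end{proof}

We now obtain the main result of this section.

\begin{thm}\label{final}
Let $S$ be an excellent Henselian local ring. Suppose that $I$ is in the linkage class of one of the following proper ideals of positive grade.
\begin{enumerate}[{\rm (1)}]
\item The ideal of $t\times t$ minors of an $m\times n$ matrix, of grade $(m-t+1)(n-t+1)$.
\item The ideal of $t\times t$ minors of a symmetric $n\times n$ matrix, of grade $\binom{n-t+2}{2}$.
\item The ideal of $2t\times2t$ Pfaffians of an alternating $n\times n$ matrix, of grade $\binom{n-2t+2}{2}$.
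\end{enumerate}
Then the Auslander-Reiten conjecture holds for $S/I$ if and only if it holds for $S$.
\end{thm}

\begin{proof}
In each case, the ideal of the generic matrix over $\mathbb{Z}$ is perfect of the stated grade, its residue ring is $\mathbb{Z}$-free, and this ring becomes a normal domain over every field. See \cite{BV} for (1), \cite{Co, Kutz} for (2), and \cite{KL} for (3). By Propositions \ref{generic} and \ref{linkdef}(1), $I$ has a relatively normal deformation. Apply Theorem \ref{quot}.
\end{proof}

\begin{cor}\label{powers}
The conclusion of Theorem {\rm \ref{final}} holds if $I$ is in the linkage class of one of the following ideals.
\begin{enumerate}[{\rm (1)}]
\item $Q^\ell$, where $Q$ is generated by a regular sequence $x_1,\dots,x_n$ and $\ell>0$ is arbitrary.
\item A perfect ideal of grade two.
\item A Gorenstein ideal of grade three.
\end{enumerate}
In particular, it holds for all licci ideals.
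\end{cor}

\begin{proof}
The ideal $Q^\ell$ has grade $n$ and is generated by the maximal minors of an $\ell\times(n+\ell-1)$ matrix (\cite[(2.14) Proposition]{BV}). In case (2), the Hilbert-Burch theorem presents the ideal by the maximal minors of an $n\times(n+1)$ matrix. In case (3), the ideal is generated by the $2n\times2n$ Pfaffians of an alternating matrix of size $2n+1$ (\cite{BE}).
\end{proof}

Over a regular local ring, generic links give the following unconditional statement. It extends the theorem of \cite{KOT} from a ring to its whole linkage class.

\begin{cor}\label{regular}
Let $S$ be a regular local ring, and let $J\neq0$ be an ideal such that $S/J$ is Cohen-Macaulay and is a complete intersection in codimension one (for example, normal). Then the Auslander-Reiten conjecture holds for $S/I$ for every $I$ in the linkage class of $J$.
\end{cor}

\begin{proof}
Regard $J$ as a deformation of itself with $X=\emptyset$. By Proposition \ref{linkdef}(2), $I$ has a deformation $\fka\subseteq T$ such that $U=T/\fka$ is Cohen-Macaulay and is a complete intersection in codimension one. The latter condition says that $\fka$ is generated by $\height\fka$ elements at all primes of height at most $\height\fka+1$ containing it, so it passes to $\widehat{U}$. The conjecture holds for complete intersections (\cite{ADS}), and hence for $\widehat{U}$ by Proposition \ref{depth}. Let $M\in\AR(S/I)$. As in the proof of Theorem \ref{quot}, $\widehat{M}$ lifts to a module in $\AR(\widehat{U})$. This module is free, and so is $M$.
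\end{proof}

We end with examples which lie outside the range of the theorems on normal rings and on Gorenstein rings.

\begin{ex}
Let $(G,\fkm_G)$ be any non-Gorenstein local ring with $\fkm_G^3=0$. The conjecture holds for $G$ by \cite{HSV}, and thus for $S=G[[y_1,\dots,y_d]]$ by Lemma \ref{basic}(5). Therefore it holds for the following rings.
\begin{enumerate}[{\rm (1)}]
\item The rings $G[\mathbf{X}]/\mathbb{I}_t(\mathbf{X})$ and their localizations at prime ideals, for all sizes of the matrix and of the minors.
\item The rings $S/Q^\ell$, for all parameter ideals $Q$ of $S$ and all $\ell>0$.
\item The rings $S/I$, for all ideals $I$ as in Theorem \ref{final}. Here the entries of the matrix and the linking sequences may involve the elements of $\fkm_G$.
\end{enumerate}
Every localization of these rings at a prime ideal has finite flat dimension over $G$. Hence none of these localizations is Gorenstein, and none of the rings is reduced.
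\end{ex}

\end{document}
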